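\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\bigskip
\begin{center}
{\Large\bf Poisson-Lie Gauging and\\[1mm] New Massive 2D Dualities}
\end{center}
\bigskip

\noindent{\bf Abstract:} We construct a gauge invariant $2D$ parent action for every sigma model with a Poisson-Lie symmetry. The model is minimally coupled to a vector field, and the usual Lagrange multiplier term is replaced by the Poisson sigma model of the dual group. This derives Poisson-Lie T-duality by Buscher's procedure. Adding a potential gives dualities between massive vector and scalar models for every Lie bialgebra. Under a mild condition on the group action, no other multiplier term is compatible with minimal coupling. The construction extends to $(1,1)$ superspace. The duality of Gustafsson, Hjelmeland and Lindstr\"om for reduced topologically massive Yang-Mills theory is recovered, in a corrected form, when the dual group is abelian.

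\section{Introduction}

Dualities between $2D$ field theories are traditionally derived from a parent action. In Buscher's procedure one gauges an isometry of a sigma model, adds a multiplier term $\Tr\phi F$, and eliminates either the multiplier or the vector field \cite{Bus,OQ}. Gustafsson, Hjelmeland and Lindstr\"om \cite{GHL} obtained massive relatives of these dualities by reducing topologically massive Yang-Mills theory from $3D$ to $2D$. They expected their results to lie outside the scope of Poisson-Lie duality \cite{KS}, the extension of non-abelian duality to models without isometries.

Poisson-Lie duality has itself resisted a derivation by gauging. It has been obtained from Hamiltonian actions \cite{KS}, from a constrained WZW model on the Drinfeld double \cite{TU,HL}, and from Chern-Simons theory with a boundary \cite{Sev}. The gaugings used for dressing cosets \cite{dress} form quotients, and do not replace these derivations. A Buscher procedure based on gauging without isometry \cite{KoS} was proposed in \cite{CDJ}, but it proved to be ordinary non-abelian duality in other variables \cite{BBKW}.

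The work closest to ours is that of Bugden \cite{Bug}. He showed that the minimally coupled action of a Poisson-Lie symmetric model is invariant under a chirally modified gauge transformation, and suggested that the duality might be derived in this way. One also needs a multiplier term that makes the gauged model equivalent to the original one. Wright \cite{Wri} identified the lack of such a term as the obstacle to using non-isometric gaugings for T-duality.

Here we supply this term. It is the Poisson sigma model \cite{PSM} of the dual group. That model has been studied in its own right \cite{PLS}, as have a Poisson-Lie version of pure Yang-Mills theory \cite{KYM} and mass terms for such topological theories \cite{Manin}. What is new, to our knowledge, is that its gauge variation can be cancelled against that of an arbitrary Poisson-Lie symmetric sigma model, with an algebra that closes off shell.

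The result is a Buscher procedure for every Lie bialgebra and every group action, free or not. It admits potentials that depend on the dual coordinates, whereas the usual T-duality of massive models carries a potential along as a spectator \cite{Mir}. Such potentials produce massive vector-scalar dualities, and the system of \cite{GHL} is one of them. We also prove a converse: Poisson-Lie symmetry and our multiplier term both follow from gauge invariance.

Section \ref{sec:not} fixes the notation, and section \ref{sec:known} reviews the dualities of \cite{GHL} and \cite{KS}. The parent action is constructed in section \ref{sec:gauge}. Its dual models and their supersymmetric versions are derived in section \ref{sec:new}, and the converse is proved in section \ref{sec:unique}. Section \ref{sec:red} returns to the reduced $3D$ theory. Three algebraic calculations are left to an appendix.

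\section{Notation}
\label{sec:not}

We borrow from \cite{GHL} the symbol $(I_1,I_2)[I]$ for a duality system ({\sf DS}), that is, two actions obtained from the parent $I$ by eliminating different fields. Bold face marks superspace actions. We set $\partial_\pm=(\partial_0\pm\partial_1)/\sqrt2$ and
\[
F(A)=\partial_+A_--\partial_-A_++[A_+,A_-],
\]
and $\simeq$ denotes equality up to a total derivative. All statements are classical, and local on the world-sheet and the target.

A Lie bialgebra is described by its double $\fd=\g\oplus\tg$. This is a Lie algebra with a non-degenerate invariant form $\la\ ,\ \ra$ for which $\g$ and $\tg$ are isotropic subalgebras, so that $\tg=\g^*$. The projections are $P$ and $\tilde P$, and the groups are $\mathbb D$, $G$ and $\tilde G$. The letters $\Lambda,\xi$ denote elements of $\g$, and $\zeta$ an element of $\tg$. The cobracket $c:\g\to\wedge^2\g$ is $c(\Lambda)(\zeta,\zeta')=\la\Lambda,[\zeta,\zeta']\ra$. Lie brackets on $\g$ and $\g^*$ come from a double precisely when $c$ is a one-cocycle.

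Fix a maximal isotropic subspace $\fl\subset\fd$ complementary to $\tg$. The basic choice is $\fl=\g$. For $h\in\tilde G$ the space $\Ad_h\fl$ is again complementary to $\tg$, so every $\xi$ splits uniquely as
\begin{equation}
\xi=\hat\xi+\Pi(h)\xi,\qquad \hat\xi\in\Ad_h\fl,\qquad \Pi(h)\xi\in\tg .
\label{split}
\end{equation}
The map $\Pi$ is antisymmetric, because $\la\hat\xi,\hat\xi'\ra=0$. Under $\delta h=\zeta h$ it varies by (appendix \ref{app:Pi})
\begin{equation}
\la\xi,\delta\Pi\,\xi'\ra=\la\zeta,[\hat\xi,\hat\xi']\ra .
\label{dPi}
\end{equation}
If $\fl$ is a subalgebra, $\tilde G$ is locally the coset space $\mathbb D/\exp\fl$. Left multiplication then gives the dressing action of $\g$, namely $\delta h=(\Pi\Lambda)h$.

\section{Known 2D Dualities}
\label{sec:known}

The parent action of \cite{GHL} contains a gauge field $A$, an adjoint vector $B$ and adjoint scalars $a$ and $b$:
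\begin{equation}
\Tr\int d^2x\left\{\tfrac12m^2B_\mu B^\mu-\tfrac12m^2b^2
+m(a+\tfrac12b)\epsilon^{\mu\nu}F_{\mu\nu}+ma\,\epsilon^{\mu\nu}\nabla_\mu B_\nu\right\}.
\label{GHL}
\end{equation}
Here $\Tr$ is a positive invariant form, the signature is $(+,-)$, and we take $\epsilon^{01}=-1$. Eliminating $B$ and setting $\phi=m(2a+b)$ gives
\begin{equation}
I(A,a,\phi)=\Tr\int d^2x\left\{\nabla_+a\nabla_-a+\phi F(A)-\tfrac12(\phi-2ma)^2\right\}.
\label{GHL1}
\end{equation}
Eliminating $\phi$ as well leaves the reduced topologically massive theory,
\begin{equation}
I(A,a)=\Tr\int d^2x\left\{\nabla_+a\nabla_-a+\tfrac12F(A)^2+2maF(A)\right\}.
\label{TM}
\end{equation}

The dual proposed in \cite{GHL} is found by eliminating $A$ from (\ref{GHL}) at fixed $B$. This uses the inverse of $M^{AB}=(a+\frac12b)^Cf^{CAB}$. Since $M$ annihilates $a+\frac12b$, that inverse never exists. The same matrix enters the supersymmetric dual given there. Both are repaired in section \ref{sec:red}.

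We next recall Poisson-Lie symmetry \cite{KS}. Consider a sigma model with target $\cM$ and Lagrangian $E(\partial_+X,\partial_-X)$. The symmetric part of the tensor $E$ is the metric $g$. Let $\g$ act on $\cM$ from the left by vector fields $\rho\xi$, so that $[\rho\xi,\rho\xi']=-\rho[\xi,\xi']$. For tangent vectors $u$ and $v$, define $\tg$-valued currents by
\[
\la\xi,j_+(u)\ra=-E(u,\rho\xi),\qquad \la\xi,j_-(v)\ra=E(\rho\xi,v).
\]
The model is Poisson-Lie symmetric if
\begin{equation}
(\Lie_{\rho\Lambda}E)(u,v)=-\la\Lambda,[j_+(u),j_-(v)]\ra .
\label{PL}
\end{equation}
For invertible $E$ this is the same as
\begin{equation}
\Lie_{\rho\Lambda}E^{-1}=-\rho\,c(\Lambda)\rho^T .
\label{PL2}
\end{equation}
When $\tg$ is abelian it says that $E$ is invariant.

Write $j_\pm=j_\pm(\partial_\pm X)$. Under $\delta X=\rho\Lambda(x)$ the Lagrangian changes by
\[
\la\partial_+\Lambda,j_-\ra-\la\partial_-\Lambda,j_+\ra-\la\Lambda,[j_+,j_-]\ra\simeq-\la\Lambda,F(j)\ra .
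\]
The current is therefore flat on shell, and this remains true if an invariant potential is added.

\section{Gauging a Poisson-Lie Symmetry}
\label{sec:gauge}

Introduce a $\g$-valued vector $A$ and a $\tilde G$-valued scalar $h$. Put $\nabla_\pm X=\partial_\pm X+\rho A_\pm$ and $r_\pm=\partial_\pm h\,h^{-1}$. Our parent action is
\begin{align}
I(A,X,h)&=\int d^2x\left\{E(\nabla_+X,\nabla_-X)+L_P-V(X,h)\right\},
\label{parent}\\
L_P&=\la A_+,r_-\ra-\la A_-,r_+\ra+\la A_+,\Pi(h)A_-\ra .
\label{LP}
\end{align}
The potential $V$ is any function invariant under the simultaneous action of $\g$ on $X$ and $h$. If $\tg$ is abelian and $\fl=\g$, then $h=e^\phi$ and $\Pi\xi=[\xi,\phi]$. In that case $L_P\simeq\la\phi,F(A)\ra$ is the usual multiplier term.

Define
\begin{equation}
J_\pm=j_\pm(\nabla_\pm X),\qquad K_\pm=-r_\pm-\Pi A_\pm .
\end{equation}
A variation of $A$ changes the Lagrangian $L$ of (\ref{parent}) by
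\begin{equation}
\delta L=\la\delta A_+,J_--K_-\ra-\la\delta A_-,J_+-K_+\ra .
\label{varA}
\end{equation}
We form a $\fd$-valued connection by taking one component from each current,
\begin{equation}
\cA_+=A_++J_+,\qquad \cA_-=A_-+K_- .
\end{equation}
The central result is the following.

\medskip
\noindent{\em If $E$ obeys (\ref{PL}) and $\fl$ is a subalgebra, the action (\ref{parent}) is invariant under
\begin{equation}
\delta X=\rho\Lambda,\qquad \delta h=(\Pi\Lambda)h,\qquad
\delta A_\pm=-\partial_\pm\Lambda-P[\cA_\pm,\Lambda]
\label{gauge}
\end{equation}
for arbitrary $\Lambda(x)$. These transformations close off shell, with the structure constants of $\g$.}
\medskip

We begin with the variation of $L_P$, without yet assuming that $\fl$ is a subalgebra. For $\delta h=\zeta h$ we have $\delta r_\pm=\partial_\pm\zeta+[\zeta,r_\pm]$. Using (\ref{dPi}) and integrating by parts,
\begin{align}
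\delta L_P&\simeq\la\zeta,\,\partial_+A_--\partial_-A_+-[A_+,r_-]-[r_+,A_-]+[\hat A_+,\hat A_-]\ra\nonumber\\
&=\la\zeta,F(A+K)\ra .
\label{varh}
\end{align}
The second line follows from $\hat A=A+K+r$, since $\tg$-valued terms are orthogonal to $\zeta$.

The connection $A+K$ is a gauge transform of
\begin{equation}
\Omega_\pm=h^{-1}\partial_\pm h+\Ad_{h^{-1}}(A_\pm+K_\pm)=\Ad_{h^{-1}}\hat A_\pm\ \in\fl .
\label{Omega}
\end{equation}
Thus $F(A+K)=\Ad_hF(\Omega)$. The derivative terms of $F(\Omega)$ lie in $\fl$, so
\begin{equation}
\la\hat\Lambda,F(A+K)\ra=\la\hat\Lambda,[\hat A_+,\hat A_-]\ra .
\label{Bianchi}
\end{equation}

Now split (\ref{gauge}) as $\delta=\delta_0+\delta_1$. The part $\delta_0$ transforms $X$ and $h$, and acts on the vector in the ordinary way, $\delta_0A=-\nabla\Lambda$ with $\nabla=\partial+[A,\cdot\,]$. The remainder is
\[
\delta_1A_+=-P[J_+,\Lambda],\qquad \delta_1A_-=-P[K_-,\Lambda].
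\]
The first of these is the chiral modification found in \cite{Bug}. From (\ref{varh}) and the $K$-terms of (\ref{varA}),
\begin{align}
\delta_0L_P&\simeq\la\Pi\Lambda,F(A+K)\ra-\la\Lambda,\nabla_+K_--\nabla_-K_+\ra\nonumber\\
&=\la\Lambda,[K_+,K_-]\ra-\la\hat\Lambda,[\hat A_+,\hat A_-]\ra .
\label{d0P}
\end{align}
Here we used $\Pi\Lambda=\Lambda-\hat\Lambda$, equation (\ref{Bianchi}), and
\[
F(A+K)=F(A)+\nabla_+K_--\nabla_-K_++[K_+,K_-].
\]
The last term of (\ref{d0P}) vanishes identically if and only if $\fl$ is a subalgebra, which we assume from now on.

Under $\delta_0$ the derivatives $\nabla_\pm X$ transform as tangent vectors. The matter term therefore varies by the Lie derivative (\ref{PL}), and
\[
\delta_0L\simeq\la\Lambda,[K_+,K_-]-[J_+,J_-]\ra .
\]
On the other hand, (\ref{varA}) gives
\[
\delta_1L=\la\Lambda,[J_+,J_--K_-]+[J_+-K_+,K_-]\ra=\la\Lambda,[J_+,J_-]-[K_+,K_-]\ra .
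\]
The two variations cancel, which proves invariance.

To prove closure we show that, off shell,
\begin{equation}
\delta\cA_\pm=-\partial_\pm\Lambda-[\cA_\pm,\Lambda].
\label{dcA}
\end{equation}
The $\g$-component of this equation is (\ref{gauge}). For constant $\xi$,
\[
\delta\,E(\nabla_+X,\rho\xi)=-\la\Lambda,[J_+,j_-(\rho\xi)]\ra-E(\nabla_+X,\rho[\Lambda,\xi])-\la[J_+,\Lambda],j_-(\rho\xi)\ra .
\]
The three terms come from (\ref{PL}), from the Lie derivative of $\rho\xi$, and from $\delta_1A_+$. The first and third cancel. The second gives $\delta J_+=-\tilde P[J_+,\Lambda]$, which completes (\ref{dcA}) for $\cA_+$.

The component $\cA_-$ is the unique element of $\fd$ with $P\cA_-=A_-$ for which $h^{-1}\partial_-h+\Ad_{h^{-1}}\cA_-$ lies in $\fl$. Write $\delta h=\Lambda h-h\lambda$, where $\lambda=\Ad_{h^{-1}}\hat\Lambda\in\fl$. If $\cA_-$ varies as in (\ref{dcA}), this combination varies by $-\partial_-\lambda-[\Omega_-,\lambda]$, which lies in $\fl$. By uniqueness, (\ref{dcA}) is the variation of $\cA_-$.

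The transformations (\ref{gauge}) are thus ordinary gauge transformations of $(X,h,\cA)$, restricted to an invariant set of configurations. They close, and their finite form is $\cA\to\Ad_\gamma\cA-\partial\gamma\,\gamma^{-1}$, with $\gamma(x)\in G$ acting on $X$ and $h$.

\section{New 2D Dualities}
\label{sec:new}

We first eliminate the vector. Define $N:\g\to\tg$ by $N\xi=j_-(\rho\xi)+\Pi\xi$. The parent Lagrangian is
\begin{align}
L={}&E(\partial_+X,\partial_-X)+\la A_+,j_-+r_-\ra-\la A_-,j_++r_+\ra\nonumber\\
&+\la A_+,NA_-\ra-V .
\label{expanded}
\end{align}
Where $N$ is invertible, $A_-=-N^{-1}(j_-+r_-)$, and we obtain
\begin{equation}
\tilde I(X,h)=\int d^2x\left\{E(\partial_+X,\partial_-X)+\la j_++r_+,N^{-1}(j_-+r_-)\ra-V\right\}.
\label{scalar}
\end{equation}

\noindent{\em Let $g$ be positive definite. Then $N$ is invertible exactly on the open set $U\subset\cM\times\tilde G$ where the action of $\g$ is free. The action (\ref{scalar}) defines a sigma model with positive definite metric, torsion and potential on the local orbit space of $U$, which has the same dimension as $\cM$.}
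\medskip

Since $\Pi$ is antisymmetric, $\la\xi,N\xi\ra=g(\rho\xi,\rho\xi)$. Hence $N\xi=0$ is equivalent to $\rho\xi=0$ together with $\Pi\xi=0$. The kernel of $N$ is therefore the stabilizer of the pair $(X,h)$. The action on $\cM$ alone need not be free.

Write $Z=(X,h)$, and let $\tilde g$ and $\mathcal H$ be the symmetric tensor and the torsion three-form of (\ref{scalar}). This action inherits the gauge invariance of the parent. Its field equations thus vanish identically when contracted with a generator $w$ of the action of $\g$. The coefficient of $\partial_+\partial_-Z$ in this identity gives $\iota_w\tilde g=0$. The symmetric and antisymmetric coefficients of $\partial_+Z\,\partial_-Z$ then give $\Lie_w\tilde g=0$ and $\iota_w\mathcal H=0$. So $\tilde g$, $\mathcal H$ and $V$ descend to the orbit space.

For positivity, take a tangent vector $(\dot X,\dot h)$ and set
\[
r=\dot hh^{-1},\qquad \xi=-N^{-1}\big(j_-(\dot X)+r\big),\qquad u=\dot X+\rho\xi .
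\]
The definition of $\xi$ can be written as
\begin{equation}
j_-(u)+r+\Pi\xi=0 .
\label{xi}
\end{equation}
Pairing this with $\xi$ gives $E(\rho\xi,u)=-\la\xi,r\ra$. The squared length of the vector is then
\begin{equation}
E(\dot X,\dot X)-\la j_+(\dot X)+r,\xi\ra=E(\dot X,u)+E(\rho\xi,u)=g(u,u).
\label{length}
\end{equation}
If it vanishes, then $u=0$, and (\ref{xi}) shows that the vector is tangent to an orbit. This proves the statement.

We next eliminate $h$. The outcome depends on the potential.

\medskip
\noindent{\em If $V$ is independent of $h$, the parent action is equivalent to the ungauged model}
\[
I(X)=\int d^2x\,\{E(\partial_+X,\partial_-X)-V(X)\}.
\]

By (\ref{varA}), the $A$-equations are $J=K$, so $\cA=A+K$ on shell. By (\ref{varh}), the $h$-equation says that $F(\cA)\in\tg$. But (\ref{Omega}) shows that $F(\cA)\in\Ad_h\fl$, and hence $F(\cA)=0$. Near any point we may write $\cA=-\partial k\,k^{-1}$ with $k\in\mathbb D$ close to the identity. Factorize $k=\gamma\tilde k$, with $\gamma\in G$ and $\tilde k\in\tilde G$. The gauge transformation $\gamma^{-1}$ makes $\cA$ take values in $\tg$, which means that $A=0$.

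At $A=0$ the $X$-equation is that of $I(X)$, the $h$-equation is empty, and the $A$-equations read $\partial_\pm h\,h^{-1}=-j_\pm$. These can be integrated for every solution of $I(X)$, because $j$ is flat. Solutions of the two theories therefore correspond, up to gauge transformations and finitely many integration constants.

The reduction can also be seen in the action. For any configuration, solve $\partial_-k=-\cA_-k$ and factorize $k$ as above. This reaches the gauge $A_-=0$, in which (\ref{expanded}) becomes
\[
E(\partial_+X,\partial_-X)-V+\la A_+,j_-+\partial_-h\,h^{-1}\ra .
\]
Now $A_+$ is a true Lagrange multiplier. Its constraint is an ordinary differential equation for $h$ and puts no condition on $X$. We have found the {\sf DS} $(I(X),\tilde I(X,h))[I(A,X,h)]$.

\medskip
\noindent{\em If instead $V(X_0,\cdot)$ has a non-degenerate critical point, then near that point $h$ is an auxiliary field. Eliminating it gives a local gauge theory of vectors and scalars.}
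\medskip

Choose coordinates $y^n$ on $\tilde G$, write $dh\,h^{-1}=e_n\,dy^n$, and use $\alpha_n=\la A,e_n\ra$ as the vector fields. With $f_n=\partial_+\alpha_{n-}-\partial_-\alpha_{n+}$ we have
\begin{equation}
L\simeq y^nf_n+Q-V,\qquad Q=E(\nabla_+X,\nabla_-X)+\la A_+,\Pi A_-\ra .
\label{aux}
\end{equation}
No derivatives of $y$ remain, and $Q$ is independent of $y$ at $\alpha=0$. The $y$-equation is $f_n+\partial_nQ=\partial_nV$. By the implicit function theorem it has a unique solution near the critical point when $\alpha$, $f$, $\partial X$ and $X-X_0$ are small. Substitution gives a local gauge invariant action $I(\alpha,X)$, whose quadratic part contains the Maxwell term $\frac12f(\partial_y^2V)^{-1}f$. This is the massive {\sf DS} $(I(\alpha,X),\tilde I(X,h))[I(A,X,h)]$.

As an example take $\cM=G$, with $E=E_0$ at the identity. In the gauge $X=1$ the currents $j_\pm$ vanish, and (\ref{scalar}) becomes
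\begin{equation}
\tilde I=\int d^2x\left\{\la\partial_+h\,h^{-1},(E_0+\Pi(h))^{-1}\partial_-h\,h^{-1}\ra-V(1,h)\right\}.
\end{equation}
For $V=0$ and $\fl=\g$ this is the dual model of Klim\v c\'\i k and \v Severa \cite{KS}. The gauge fixed parent is a first order action of the kind that appears in \cite{TU}. Other subalgebras $\fl$ give further members of the T-plurality family \cite{vU}. The function $V(1,h)$ may be chosen freely, and the vector model is then a non-linear Proca theory.

If moreover $\g$ is abelian, then $\Pi=0$ for $\fl=\g$, and (\ref{PL2}) is solved by $E^{-1}=E_0^{-1}-c(X)$. This is the non-abelian dual of a chiral model on $\tilde G$. Gauging the translations of $X$, which are not isometries, returns that chiral model. Non-abelian duality can thus be undone by gauging.

We turn to $(1,1)$ supersymmetry. Let $X$ and $h$ be scalar superfields, let $\Gamma_\pm$ be $\g$-valued spinor superfields, and put $\nabla_\pm X=D_\pm X+\rho\Gamma_\pm$, where $\{D_+,D_-\}=0$. We suppress factors of $i$ that depend on the conjugation convention. For an invariant superpotential $W(X,h)$, the parent action is
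\begin{align}
{\bf I}(\Gamma,X,h)=\int d^2x\,d^2\theta\,\big\{&E_{ij}\nabla_+X^i\nabla_-X^j+\la\Gamma_+,D_-h\,h^{-1}\ra\nonumber\\
&+\la\Gamma_-,D_+h\,h^{-1}\ra+\la\Gamma_+,\Pi\Gamma_-\ra-W\big\}.
\label{susy}
\end{align}

Take anticommuting constants $\kappa_\pm$ and substitute, with no sum on the signs,
\[
\partial_\pm\to\kappa_\pm D_\pm,\qquad A_\pm\to\kappa_\pm\Gamma_\pm,\qquad V\to\kappa_-\kappa_+W .
\]
The bosonic Lagrangian becomes $\kappa_-\kappa_+$ times the integrand of (\ref{susy}). The operators $\kappa_\pm D_\pm$ are commuting even derivations, and this is the only property of $\partial_\pm$ used in section \ref{sec:gauge}. Every identity there is homogeneous in $\kappa_+$ and $\kappa_-$, so these constants can be removed. Hence (\ref{susy}) is gauge invariant, with an algebra that closes off shell.

Eliminating $\Gamma$ gives the $(1,1)$ sigma model $\tilde{\bf I}(X,h)$ with the geometry of (\ref{scalar}) and superpotential $W$. If $W$ has a non-degenerate critical point in $h$, the step (\ref{aux}) gives a superspace gauge theory ${\bf I}(\alpha,X)$.

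If $W$ is independent of $h$, the field equations give $\{D_++\cA_+,D_-+\cA_-\}=0$. Define the vector components of the connection by the squares of these two operators. All curvatures then vanish, so the connection is locally pure gauge. The earlier argument sets $\Gamma=0$ and returns the ungauged model ${\bf I}(X)$. Table \ref{tab} summarizes the results of this section.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}\hline
{\bf Potential} & {\bf Bosonic} & {\bf Supersymmetric}\\ \hline\hline
Independent of $h$ & $(I(X),\tilde I(X,h))$ & $({\bf I}(X),\tilde{\bf I}(X,h))$\\ \hline
Non-degenerate in $h$ & $(I(\alpha,X),\tilde I(X,h))$ & $({\bf I}(\alpha,X),\tilde{\bf I}(X,h))$\\ \hline
\end{tabular}
\caption{Dual pairs for an arbitrary Lie bialgebra. The parent actions are (\ref{parent}) and (\ref{susy}).}
\label{tab}
\end{center}
\end{table}

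\section{The General Multiplier Term}
\label{sec:unique}

We now assume no bialgebra, and ask which minimally coupled models admit a multiplier term. Let $\g$ act on $\cM$, and let $E$ be any invertible tensor. We impose one condition on the action:

\medskip
\noindent(F) No non-zero element of $\g$ or of $\wedge^2\g$ is mapped by $\rho$ to an identically vanishing field on $\cM$.
\medskip

\noindent This holds if the action is free at one point. It also holds for the adjoint action of a compact semisimple algebra (appendix \ref{app:adj}).

Let $y$ be a set of $\dim\g$ scalars. Consider Lorentz invariant and scale invariant terms in $y$ and $A$ that are polynomial in $A$ and in derivatives, and vanish at $A=0$. Up to total derivatives the most general one is
\begin{equation}
L_Y=\la A_+,e(\partial_-y)\ra-\la A_-,e'(\partial_+y)\ra+\la A_+,\Pi(y)A_-\ra .
\end{equation}
Here $e$ and $e'$ are $\g^*$-valued one-forms, and $\Pi(y)$ is an arbitrary matrix. We require $e$ to be invertible, as it is for $\Tr\phi F$.

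\medskip
\noindent{\em Suppose that $\int d^2x\,\{E(\nabla_+X,\nabla_-X)+L_Y-V(X,y)\}$ is invariant under
\[
\delta X=\rho\Lambda,\qquad \delta y=\sigma\Lambda,\qquad \delta A_\pm=-\nabla_\pm\Lambda+\Delta_\pm\Lambda ,
\]
for some $\sigma(X,y)$ and $\Delta_\pm(X,y,A,\partial X,\partial y)$. Then $\g$ is a Lie bialgebra, $E$ obeys (\ref{PL}), and $V$ is invariant. Locally $L_Y$ is the term (\ref{LP}) for a maximal isotropic subalgebra $\fl$ of the double, complementary to $\tg$.}
\medskip

Put $K_-=-e(\partial_-y)-\Pi A_-$ and $K_+=-e'(\partial_+y)+\Pi^TA_+$, so that (\ref{varA}) still holds. Let $\mathcal E$ be the variational derivative of $L_Y$ with respect to $y$, and let $\nabla$ act on $K$ in the coadjoint representation. Since $\Lambda(x)$ is arbitrary, invariance is the pointwise identity
\begin{gather}
(\Lie_{\rho\Lambda}E)(\nabla_+X,\nabla_-X)+\Xi-\delta V\nonumber\\
=\la\Delta_-\Lambda,J_+-K_+\ra-\la\Delta_+\Lambda,J_--K_-\ra ,
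\label{Noether}
\end{gather}
where
\[
\Xi=\mathcal E(\sigma\Lambda)-\la\Lambda,\nabla_+K_--\nabla_-K_+\ra .
\]
Only $\Xi$ contains $\partial_+\partial_-y$, $\partial_-A_+$ and $\partial_+A_-$. Their coefficients give, respectively,
\[
e'=e,\qquad e\sigma=\Pi,\qquad e'\sigma=-\Pi^T .
\]
In particular $\Pi$ is antisymmetric.

Write $r_\pm=e(\partial_\pm y)$ and define $C_y$ by $de(w,w')=C_y(ew,ew')$. For $A_+=0$ and $A_-=\xi$ one finds
\begin{equation}
\Xi=\la\Lambda,C_y(r_+,r_-)+(\partial_+\Pi)\xi\ra-\la\xi,C_y(\Pi\Lambda,r_+)\ra+\la[\xi,\Lambda],r_+\ra .
\label{Xi}
\end{equation}
Now restrict (\ref{Noether}) to $J=K$. This removes $\Delta_\pm$ and fixes $\partial_\pm y$. It leaves $X$, $y$, $A$, $u=\nabla_+X$ and $v=\nabla_-X$ arbitrary. Taking $u=v=A=0$ shows that $\delta V=0$. Three further choices complete the argument.

First take $A=0$. Then
\[
(\Lie_{\rho\Lambda}E)(u,v)=-\la\Lambda,C_y(j_+(u),j_-(v))\ra .
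\]
The left side is independent of $y$. By (F) and the invertibility of $E$, so is $C_y$. The equation $d^2e=0$ now says that $C$ is a Lie bracket on $\tg=\g^*$. Hence locally $e=dh\,h^{-1}$, with $h=1$ at a chosen point, and (\ref{PL}) holds. Applying $[\Lie_{\rho\Lambda},\Lie_{\rho\Lambda'}]=-\Lie_{\rho[\Lambda,\Lambda']}$ to $E^{-1}$, and using (\ref{PL2}) and (F), gives
\[
c([\Lambda,\Lambda'])=\ad_\Lambda c(\Lambda')-\ad_{\Lambda'}c(\Lambda).
\]
This is the cocycle condition, so the double $\fd$ exists.

Next take $A_+=0$ and $v=0$. Then $r_-=-\Pi\xi$, and by (F) the values $\zeta=r_+=-j_+(u)$ span $\tg$ as $X$ and $u$ vary. The vanishing of (\ref{Xi}) becomes
\[
\la\Lambda,\delta\Pi\,\xi\ra=\la\zeta,[\Lambda-\Pi\Lambda,\xi-\Pi\xi]\ra ,
\]
which is (\ref{dPi}). This first order equation determines $\Pi$ from $\Pi(1)$. Therefore $\Pi$ is the map (\ref{split}) for the maximal isotropic subspace $\fl=\{\xi-\Pi(1)\xi\}$, and $L_Y=L_P$.

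Finally take $u=v=0$, with $A$ arbitrary. We now know that $\Xi$ is given by (\ref{d0P}), with $K=0$. It vanishes only if $\fl$ is a subalgebra, and the statement follows.

The appearance of $\fl$ agrees with Drinfeld's classification of Poisson homogeneous spaces \cite{Dri}. When $E$ is invariant, $\fl$ is the graph of a two-cocycle on $\g$, and one recovers the deformed non-abelian duals of \cite{DTD}.

\section{The Reduced 3D Theory as a Poisson-Lie System}
\label{sec:red}

Let $\g$ be compact and semisimple. The action (\ref{GHL1}) is our parent (\ref{parent}) with $\cM=\g$, $\rho\xi=[\xi,a]$, flat $E$, abelian $\tg$, $\fl=\g$, and $V=\frac12\Tr(\phi-2ma)^2$. Its vector model is (\ref{TM}). By (\ref{scalar}), the dual is
\begin{align}
\tilde I(a,\phi)=\Tr\int d^2x\,\big\{&\partial_+a\,\partial_-a-\tfrac12(\phi-2ma)^2\nonumber\\
&+(\partial_+\phi-[a,\partial_+a])\,N^{-1}(\partial_-\phi+[a,\partial_-a])\big\},
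\label{fixed}
\end{align}
where $N=-\ad_a^2-\ad_\phi$. This amounts to eliminating $A$ and $B$ from (\ref{GHL}) together. The term $\ad_a^2$ is what the singular matrix $M$ lacks.

The matrix $N$ is invertible exactly when no non-zero element of $\g$ commutes with both $a$ and $\phi$. This is the case if $a$ is a regular element of a Cartan subalgebra and $\phi$ has a non-zero component along every simple root. Since $\det N$ is a polynomial, $U$ is open and dense. On $U$, the theory (\ref{TM}) is thus dual to a sigma model with $\dim\g$ scalars, a positive metric and no vector fields. The vacua $\phi=2ma$ lie outside $U$, so (\ref{fixed}) cannot be expanded around them. Other duals of Yang-Mills theory have a similar limitation \cite{CS}.

The supersymmetric model of \cite{GHL} can be dualized without passing to components. After its auxiliary spinor superfield is eliminated, and up to the normalization of $H$ and $m$, it reads
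\[
\Tr\int d^2x\,d^2\theta\,\{\nabla_+H\nabla_-H+mH^2\},\qquad H=D_+\Gamma_-+D_-\Gamma_++\{\Gamma_+,\Gamma_-\}.
\]
Take (\ref{susy}) with $h=e^\Phi$ and $W=\Tr(\Phi X-mX^2)$. The multiplier term is $\Tr\Phi H$, so $\Phi$ sets $X=H$ and reproduces this action. Its dual is the $(1,1)$ sigma model with the geometry of (\ref{fixed}) and superpotential $W$.

For every such $\g$, the bosonic duality extends to a family with non-abelian $\tilde G$. Take $\fd=\g_{\mathbb C}$ with $\la x,x'\ra=\eta^{-1}\,\mathrm{Im}\Tr xx'$, and let $\tg$ be the solvable Iwasawa subalgebra. Its elements have the form $\eta(R+i)p$ with $p\in\g$, which defines an antisymmetric operator $R$ on $\g$. Parametrize $\tilde G=G_{\mathbb C}/G$ by $hG=e^{i\eta\phi}G$. The dressing action is then the adjoint action on $\phi$, so the potential can be left unchanged. With
\[
t=\eta\ad_\phi,\qquad \Theta=\big(1-(\tan t)R\big)^{-1}\,\frac{\tan t}{t},
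\]
the parent action is (appendix \ref{app:complex})
\begin{align}
I_\eta(A,a,\phi)=\Tr\int d^2x\,\big\{&\nabla_+a\,(1+\eta\ad_aR\ad_a)^{-1}\nabla_-a-\tfrac12(\phi-2ma)^2\nonumber\\
&+A_+\Theta\nabla_-\phi-A_-\Theta\,\partial_+\phi\big\}.
\label{eta}
\end{align}
The matter term is a Yang-Baxter deformation \cite{YB} of the flat one. It is the inverse of the identity plus an antisymmetric operator, so its metric is positive. The Hessian of $V$ in $\phi$ is the identity. Hence both dual models of section \ref{sec:new} exist for every real $\eta$, and the set $U$ does not depend on $\eta$. The limit $\eta\to0$ gives back (\ref{GHL1}).

To find the dual metric, put $p=Eu$ and $\xi'=\xi+\eta R[a,p]$ in (\ref{xi}) and (\ref{length}). The metric is $\Tr p^2$, where
\begin{equation}
p=da+[\xi',a],\qquad [a,p]+\frac{\tan t}{t}\,\big(d\phi+[\xi',\phi]\big)=0 .
\label{peq}
\end{equation}
The operator $R$ has dropped out, as one expects from the duality between Yang-Baxter and $\lambda$-deformed models \cite{lambda}.

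For $\g=su(2)$, identify the bracket and $\Tr$ with the vector and scalar products. Choose the gauge $a=(0,0,q)$ and $\phi=s(\sin\vartheta,0,\cos\vartheta)$. Then (\ref{peq}) gives
\[
\xi'_1=-\frac{ds}{q^2\sin\vartheta},\qquad \xi'_2=\eta\coth(\eta s)\cot\vartheta\,ds-d\vartheta .
\]
The dual metric and potential are
\begin{align}
\tilde g&=dq^2+\frac{ds^2}{q^2\sin^2\vartheta}+q^2\big(d\vartheta-\eta\coth(\eta s)\cot\vartheta\,ds\big)^2,\\
V&=\tfrac12\big(s^2-4mqs\cos\vartheta+4m^2q^2\big).
\end{align}
As a check, set $\eta=0$. The superpotential above is $W=qs\cos\vartheta-mq^2$, and this metric gives $\frac12|dW|^2=V$, as supersymmetry requires.

\section{Conclusions}

A Poisson-Lie symmetry can be gauged by minimal coupling, provided that the multiplier takes values in the dual group. One parent action then yields both Poisson-Lie T-duality and a massive vector-scalar duality, for every Lie bialgebra and also in $(1,1)$ superspace. Under the assumptions of section \ref{sec:unique}, there is no other such parent. The duality of \cite{GHL} belongs to this family, and it takes the form (\ref{fixed}) once $A$ and $B$ are eliminated together.

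Our results are classical and local. We have not studied the measure, the dilaton shift or holonomies on world-sheets of higher genus. Because the gauge algebra closes off shell, these questions can be approached with the ordinary Faddeev-Popov method. A version of (\ref{susy}) with manifest $(2,2)$ supersymmetry would also be of interest.

\appendix
\section{Algebraic Details}

\subsection{The derivative of $\Pi$}
\label{app:Pi}

The element $\Ad_{h^{-1}}\hat\xi'$ lies in $\fl$ for every $h$. Varying it with $\delta h=\zeta h$, and using $\delta\hat\xi'=-\delta\Pi\,\xi'$, shows that
\[
\delta\Pi\,\xi'+[\zeta,\hat\xi']\in\Ad_h\fl .
\]
This vector is therefore orthogonal to $\hat\xi$. Since $\delta\Pi\,\xi'\in\tg$, we have $\la\hat\xi,\delta\Pi\,\xi'\ra=\la\xi,\delta\Pi\,\xi'\ra$. Invariance of the form now gives (\ref{dPi}). The argument does not require $\fl$ to be a subalgebra.

\subsection{The adjoint action}
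\label{app:adj}

We verify (F) for the adjoint action of a compact semisimple $\g$. The condition on $\g$ holds because the centre is trivial.

After complexification, the elements of $\wedge^2\g$ annihilated by $\rho$ form a submodule $S$. Evaluating at a regular element of a Cartan subalgebra $\ft$ shows that $S\subset\ft\wedge\g$. The weights of $S$ lie in the root lattice. So if $S\neq0$, it contains a non-zero vector $w$ of weight zero, and necessarily $w\in\wedge^2\ft$. For root vectors $T_\beta$ and $T_{\beta'}$,
\[
\ad_{T_\beta}\ad_{T_{\beta'}}w=w(\beta,\beta')\,T_\beta\wedge T_{\beta'}\quad\mbox{modulo }\ft\wedge\g .
\]
The left side lies in $S$. Hence $w$ vanishes on all pairs of roots, which is a contradiction.

\subsection{The complex double}
\label{app:complex}

We identify $\eta(R+i)p\in\tg$ with $p\in\g$, so that its pairing with $\xi$ is $\Tr\xi p$. Taking the imaginary part of a commutator shows that the bracket of $\tg$ is $\eta([Rp,p']+[p,Rp'])$. Thus $c(\Lambda)=\eta[R,\ad_\Lambda]$. We also have
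\[
\Lie_{\rho\Lambda}(\rho R\rho^T)=\rho[R,\ad_\Lambda]\rho^T .
\]
It follows that $E^{-1}=1-\eta\rho R\rho^T$ obeys (\ref{PL2}). With $\rho=-\ad_a$, this gives the matter term of (\ref{eta}).

The operator $t$ has imaginary eigenvalues, so $\cos t$ is invertible and $\Ad_h\g=e^{it}\g=(1+i\tan t)\g$. For $x,x'\in\g$, the component of $x+ix'$ in $\tg$ along $\Ad_h\g$ is therefore
\begin{equation}
p=\eta^{-1}\big(1-(\tan t)R\big)^{-1}\big(x'-(\tan t)x\big).
\label{proj}
\end{equation}
The inverse exists because the two subspaces are complementary. Taking $x=\xi$ and $x'=0$ gives $\Pi\xi=\Theta[\xi,\phi]$.

Since $e^{i\eta\phi}\in hG$, the form $dh\,h^{-1}$ is the same projection of
\[
(de^{i\eta\phi})e^{-i\eta\phi}=\eta\,\frac{e^{it}-1}{t}\,d\phi .
\]
By (\ref{proj}) it equals $\Theta\,d\phi$. Inserting these two results in (\ref{LP}) gives the second line of (\ref{eta}).

\end{document}
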